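# Optimal Inapproximability for Constrained Metric $k$-Median/Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a constrained version of metric $k$-median or $k$-means, only certain clusterings of the clients are allowed. Goyal, Jaiswal and Kumar showed that every such problem with a partition algorithm has a $(3+\varepsilon)$-approximation for $k$-median and a $(9+\varepsilon)$-approximation for $k$-means in FPT time. The ratios drop to $2+\varepsilon$ and $4+\varepsilon$ when facilities may be opened at clients ($C\subseteq L$). The lower bounds inherited from the unconstrained problems are only $1+2/e$ and $1+8/e$. We show that all four ratios are optimal. Our main results are the following.

1. Assuming ETH, no FPT algorithm improves any of the ratios $3,9,2,4$, for a constraint with an exact polynomial-time partition algorithm.
2. The same four numbers are the FPT approximation thresholds of fair clustering with overlapping groups. The lower bounds survive fractional assignments, an additive fairness violation of $n^{0.99}$, and any constant factor more centers.
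3. Fair $k$-median is NP-hard to approximate within $3-\varepsilon$ even when $C\subseteq L$. So the FPT ratio $2+\varepsilon$ cannot be reached in polynomial time.
4. When the clusters must be independent in a matroid, $k$-median has a polynomial-time $(2\ln k+5)$-approximation, and a $(3+2\ln\frac1\varepsilon)$-approximation with $k+\lceil\varepsilon k\rceil$ centers.

## 1 Introduction

We treat both objectives together. Throughout, $\ell\ge1$ is a fixed integer; $\ell=1$ gives $k$-median and $\ell=2$ gives $k$-means.

**Definition 1 (Constrained $k$-service problem [DX15, GJK20]).** The input is a metric $d$, a set $L$ of facility locations, a set $C$ of $n$ clients, an integer $k$, and a description of the feasible clusterings. The task is to find a feasible clustering $(C_1,\dots,C_k)$ and distinct centers $f_1,\dots,f_k\in L$ that minimise $\sum_i\sum_{j\in C_i}d^\ell(j,f_i)$.

Clients may share a location, and clusters may be empty. A *partition algorithm* receives the centers and returns a cheapest feasible clustering for them. Such an algorithm is all that the following result of Goyal, Jaiswal and Kumar needs to become an approximation algorithm.

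**Fact 1 ([GJK20]).** In time $n\cdot(k/\varepsilon)^{O(k\ell^2)}$ one can compute a random list of $k$-center-sets with the following property. For every fixed clustering, with probability at least $1/2$, some listed set serves it within a factor $3^\ell+\varepsilon$ of its best centers. If $C\subseteq L$, the factor is $2^\ell+\varepsilon$.

They proved that the analysis of their sampling algorithm is tight, and asked for better algorithms or for lower bounds. For unconstrained clustering the FPT thresholds are $1+2/e$ and $1+8/e$ [CGKLL19], so a large gap remained. We close it using the first two problems of Table 1.

| # | Problem | Feasible clusterings |
|---|---|---|
| 1 | Menu $k$-service | The clients are divided into *blocks*. Each block has an explicit list (its *menu*) of partitions of the block (its *options*). Every block must have an option each of whose parts lies within a single cluster. |
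| 2 | Fair $k$-service | Each client has a set of colours. In every cluster, each colour is carried by at most half of the clients. |
| 3 | Matroid-cluster $k$-service | Every cluster is independent in a given matroid on $C$. |

*Table 1. The problems studied in this paper.*

With one option per block, Problem 1 is clustering with must-link constraints, to which the uncertain problem of [GJK20] reduces. Problem 2 is $2$-diversity with several colours per client. It is the special case of the fair clustering problem of Bera et al. [BCFN19] in which all upper bounds are $1/2$ and there are no lower bounds. Problem 3 includes the uniform capacitated, chromatic and fault-tolerant problems.

Algorithms for fair clustering usually violate the constraints slightly, so a useful lower bound must allow this. A *$V$-relaxed solution* is a fractional assignment of the clients to centers in which, at every center, the mass of each colour is at most half of the total mass plus $V$. We compare its cost with the optimum over integral, exactly fair clusterings with $k$ centers.

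### 1.1 Our Results

**Theorem 1 (Main Theorem).** Fix $\varepsilon,\gamma>0$ and $c\ge1$. For both menu $k$-service and fair $k$-service:

- a $(3^\ell-\varepsilon)$-approximation is NP-hard;
- assuming ETH, no such approximation runs in time $g(k)\,n^{O(1)}$ for any function $g$.

When $C\subseteq L$, both statements hold with ratio $2^\ell-\varepsilon$. They remain true if the algorithm may open $ck$ centers and, in the fair problem, may return an $n^{1-\gamma}$-relaxed solution.

Our reductions are deterministic, so the randomized versions of the assumptions rule out randomized algorithms. Together with Fact 1, this settles the approximability of the framework.

**Corollary 1 ($k$-means).** Assuming randomized ETH, the best FPT ratio that holds for all constrained $k$-means problems with a polynomial-time partition algorithm is $9$, up to an arbitrarily small $\varepsilon$. For $C\subseteq L$ it is $4$.

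**Corollary 2 ($k$-median).** The corresponding ratios for $k$-median are $3$ and $2$.

The next theorem shows that the better $k$-median ratio for $C\subseteq L$ depends on having FPT time.

**Theorem 2.** Fix $\varepsilon,\gamma>0$. It is NP-hard to find an $n^{1-\gamma}$-relaxed solution of fair $k$-service with $k$ centers and ratio $2^\ell+1-\varepsilon$. This holds even if $L$ is exactly the set of client locations.

On the positive side, an exchange property gives polynomial-time algorithms. Let $H_t=\sum_{i=1}^t1/i$.

**Theorem 3.** For every $0\le t\le k$, a deterministic polynomial-time algorithm for matroid-cluster $k$-median opens at most $k+t$ distinct facilities, violates no constraint, and has cost at most $(3+2H_k-2H_t)\,OPT$. The matroid may be given by an independence oracle.

For $t=0$, Theorem 3 falls short of a constant ratio. Table 2 summarises the results for fair clustering.

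| Setting | Upper bound | Lower bound (this work) |
|---|---|---|
| $k$-median, FPT time | $3+\varepsilon$ | $3-\varepsilon$ |
| $k$-means, FPT time | $9+\varepsilon$ | $9-\varepsilon$ |
| $k$-median, $C\subseteq L$, FPT time | $2+\varepsilon$ | $2-\varepsilon$ |
| $k$-means, $C\subseteq L$, FPT time | $4+\varepsilon$ | $4-\varepsilon$ |
| $k$-median, polynomial time, $O_\varepsilon(k)$ centers | $3+\varepsilon$ | $3-\varepsilon$ |
| $k$-median, polynomial time, even if $C\subseteq L$ | $3+2/e+\varepsilon$ | $3-\varepsilon$ |

*Table 2. Fair clustering with additive violation. The upper bounds follow from earlier work; see Section 1.4.*

### 1.2 Related Work

Ding and Xu [DX15] introduced the framework for Euclidean inputs, where FPT approximation schemes exist. The closest earlier work is [GJK20], which moved it to general metrics. Bandyapadhyay et al. [BFS21] obtained the ratios $3+\varepsilon$ and $9+\varepsilon$ for exactly fair clustering, with the number of distinct colour sets as a second parameter. Bera et al. [BCFN19] and Bercea et al. [B+19] gave polynomial-time algorithms with additive violation.

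To the best of our knowledge, no lower bound above the unconstrained one was known for fair $k$-median or $k$-means with additive violation. Unconstrained $k$-median has a polynomial-time $(1+2/e+\varepsilon)$-approximation [OAI26], and $k$-means has a $(5+\varepsilon)$-approximation [B+26]. Theorem 1 therefore shows that fairness makes both problems strictly harder.

For capacitated $k$-median, an $O(\log k)$-approximation follows from tree embeddings [ABMMW19], and Li [Li17] obtained a constant ratio with $(1+\varepsilon)k$ centers for uniform capacities. Friggstad and Wu [FW26] study matroid constraints on the clusters in facility location, where the number of facilities is not bounded.

### 1.3 Our Techniques

The bound $1+2/e$ combines Feige's partition systems [Fei98] with the metric of Guha and Khuller [GK99]; its parameterized forms appear in [CGKLL19, Man20]. We use the same geometry. There, facilities that encode inconsistent labels still cover a $1-1/e$ fraction of a block, because each client picks its facility separately. A menu makes the whole block commit to one partition. Inconsistent facilities can then no longer cooperate, and the covered fraction tends to zero (Section B).

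Theorem 2 needs a second mechanism. The constraint forces some bunches of clients to be served together. Independently, the budget forces some clients to give up the facility at their own location. In a satisfiable instance these can be the same clients, and each pays $1$. In an unsatisfiable instance the two sets are almost disjoint. The bunches then pay $2^\ell$ per client, and the displaced clients pay $1$ on top (Section C).

Both constructions are turned into fair instances by one reduction (Section D). Very light marker clients record the options in use, and a distant cluster that collects the unused markers checks linear equations among them. We then show that colours can express any homogeneous linear system with small integer coefficients.

Theorem 3 uses local search with extra facilities, as in [KPR00], followed by the reverse greedy algorithm of Chrobak et al. [CKY06]. The new ingredient is a projection lemma that is valid for every matroid (Section E).

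### 1.4 Matching Upper Bounds

Section F gives partition algorithms for the menu problem and for the relaxed fair problem. Running them on the list of Fact 1 gives the four FPT rows of Table 2.

The other two rows use the argument of [BCFN19]. A union of fair clusters is fair. Given any center set $F$, send each optimal cluster to the point of $F$ nearest to its optimal center $f^*$. A client $j$ of this cluster travels at most $2d(j,f^*)+d(j,F)$. So a $\rho$-approximate unconstrained $k$-median solution supports a fair clustering of ratio $\rho+2$. One may take $\rho=1+2/e+\varepsilon$ with $k$ centers [OAI26], or $\rho=1+\varepsilon$ with $O(k/\varepsilon)$ centers [KPR00].

## 2 Conclusion and Open Problems

The sampling algorithm of [GJK20] has the best possible ratios for its framework, and also for fair clustering. Better ratios for a particular problem must use more than the existence of a partition algorithm.

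Three questions remain. With exactly $k$ centers, we only place the polynomial-time threshold of fair $k$-median between $3$ and $3+2/e$. Our fair instances give each client many colours, so they say nothing about disjoint groups. Finally, we do not know whether every matroid constraint admits a constant ratio in polynomial time with exactly $k$ centers.

# Appendix

## A Preliminaries

A *label cover* instance consists of a bi-regular bipartite multigraph with sides $U$ and $W$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for every edge $e$. We write $u(e)\in U$ and $w(e)\in W$ for the ends of $e$. A labeling $A$ satisfies $e$ if $\pi_e(A(u(e)))=A(w(e))$. The *value* of the instance is the largest fraction of edges that one labeling satisfies.

**Fact 2.** For every $\delta>0$, it is NP-hard to distinguish instances of value $1$ from instances of value at most $\delta$. Assuming ETH, this problem is not fixed-parameter tractable in $|U|+|W|$.

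The first statement is from [ALMSS98, Raz98, Fei98]. The second is the theorem of [GLRSW24] in its standard amplified form. One makes the constraint graph regular [LRSZ20], passes to the constraint–variable game, and applies parallel repetition, whose rate for projection games does not depend on the alphabet [Rao11].

**Fact 3.** Suppose the value is at most $\delta$. Give each $u\in U$ a list $A_u$ of at most $s$ labels, and each $w\in W$ a list $A_w$ of at most $s'$ labels. Then $\pi_e(A_{u(e)})\cap A_{w(e)}\neq\emptyset$ for at most an $ss'\delta$ fraction of the edges.

*Proof.* Pick a uniformly random label from every nonempty list. Each such edge is satisfied with probability at least $1/(ss')$. ∎

For an option $o$ of a menu instance and a center set $F$, let
$$\mathrm{cost}_F(o)=\sum_{P\in o}\ \min_{f\in F}\ \sum_{j\in P}d^\ell(j,f).$$
Our reductions pass through the following intermediate problem.

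**Definition 2 (Linked menus).** A *linked menu instance* is a menu instance with a variable $\lambda_o$ for each option and a system of equations. The system contains $\sum_{o\in \mathrm{menu}(B)}\lambda_o=1$ for every block $B$. It may also contain *links* $\sum_{o\in O}\lambda_o=\sum_{o\in O'}\lambda_o$, where $O$ and $O'$ are sets of options.

An *$\eta$-solution* is a center set $F$ together with a vector $\lambda\ge0$ that satisfies every equation up to an additive $\eta$. Its cost is $\sum_o\lambda_o\,\mathrm{cost}_F(o)$. A solution is *exact* if $\eta=0$ and $\lambda$ is a $0/1$ vector.

## B Lower Bound for Menu $k$-Service

### B.1 Construction

Fix a large prime $t$, and take a label cover instance with $\delta=t^{-8}$. Let $m\ge2$ be least with $t^{m-1}\ge|\Sigma|$, and let $Z=\mathbb F_t^m$. Choose distinct vectors $y_b\in\mathbb F_t^{m-1}$ for $b\in\Sigma$, and define the *slabs*
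$$Z_{b,i}=\{z\in Z:\langle(1,y_b),z\rangle=i\},\qquad b\in\Sigma,\ i\in\mathbb F_t.$$
For fixed $b$, the $t$ slabs partition $Z$. The vectors $(1,y_b)$ are pairwise linearly independent, so two different slabs share at most a $1/t$ fraction of their points. Each slab has at least $t$ points.

- **Clients.** There is a block $\{\beta\}\times Z$ for every tuple $\beta=(w,(e_i)_{i\in\mathbb F_t})$, where $w\in W$ and the $e_i$ are edges at $w$, not necessarily distinct.
- **Menus.** Each block has one option for every $b\in\Sigma$, namely the partition into the slabs $Z_{b,i}$.
- **Facilities.** There is a facility for every triple $(u,a,i)\in U\times\Sigma\times\mathbb F_t$. It *covers* the client $(\beta,z)$ if $u(e_i)=u$ and $z\in Z_{\pi_{e_i}(a),\,i}$. We set $k=t|U|$.
- **Distances.** A facility is at distance $1$ from the clients it covers and at distance $\rho$ from all other clients. Every other pair of distinct points is at distance $2$.

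In the general case, $\rho=3$. For the case $C\subseteq L$, we take $\rho=2$ and add all clients to $L$. Both choices give a metric. For fixed $t$, the instance has polynomial size.

### B.2 Analysis

**Lemma 1.** If the value is $1$, there is a feasible clustering with $k$ centers and cost $|C|$.

*Proof.* Let $A$ satisfy every edge. Open $(u,A(u),i)$ for all $u$ and $i$. In the block of $\beta=(w,(e_i))$, use the option $b=A(w)$. Its slab $Z_{b,i}$ is covered entirely by the open facility $(u(e_i),A(u(e_i)),i)$. ∎

**Lemma 2.** If the value is at most $\delta$, then every $F\subseteq L$ with $|F|\le tk$ satisfies
$$\sum_{B}\ \min_{o\in\mathrm{menu}(B)}\mathrm{cost}_F(o)\ \ge\ \rho^\ell\,(1-4/t)\,|C|.$$

*Proof.* Let $A_u=\{a:(u,a,i)\in F\text{ for some }i\}$. Then $\sum_u|A_u|\le t^2|U|$. Call $u$ *heavy* if $|A_u|>t^3$. At most a $1/t$ fraction of $U$ is heavy.

In the block of $\beta$, say that the slab $Z_{b,i}$ is *hit* if $b\in\pi_{e_i}(A_{u(e_i)})$. Define two counts:

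- $h(\beta)$ is the number of indices $i$ for which $u(e_i)$ is heavy;
- $p(\beta)$ is the number of pairs $\{i,i'\}$ of the remaining indices for which $\pi_{e_i}(A_{u(e_i)})$ and $\pi_{e_{i'}}(A_{u(e_{i'})})$ intersect.

If $r$ slabs of one option are hit through non-heavy indices, then $p(\beta)\ge\binom r2\ge r-1$. So every option has at most $1+h(\beta)+p(\beta)$ hit slabs.

Choose $\beta$ uniformly. By bi-regularity each $u(e_i)$ is uniform in $U$, so $\mathbb E\,h\le1$. To bound $\mathbb E\,p$, replace the heavy lists by empty lists and fix $i\ne i'$. Draw the edge $e_{i'}$ in advance for every $w$, and put $A_w=\pi_{e_{i'}}(A_{u(e_{i'})})$. The edge $e_i$ is uniform and independent of these choices. By Fact 3, the two lists intersect with probability at most $t^6\delta$. Hence $\mathbb E\,p\le t^8\delta=1$. Whichever options are chosen, on average at most $3$ of the $t$ slabs of a block are hit.

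Now consider a slab that is not hit. An open facility $(u,a,i)$ covers, within this block, either nothing or a different slab. A facility opened at a client is at distance less than $\rho$ from that client only. In both cases, at least a $1-1/t$ fraction of the slab is at distance $\rho$ from the facility. The total cost is therefore at least $\rho^\ell(1-1/t)(1-3/t)|C|$. ∎

*Proof of Theorem 1 for menus.* The left side of Lemma 2 is the cost of the best feasible clustering for $F$. Choose $t\ge c$ with $4\cdot3^\ell/t<\varepsilon$. By Lemmas 1 and 2, a $(\rho^\ell-\varepsilon)$-approximation distinguishes the two cases of Fact 2. Since $k=t|U|$, the reduction is both a polynomial-time and a parameterized reduction. ∎

## C A Larger Gap for $C\subseteq L$

### C.1 Construction

Fix a large integer $t$, and put
$$\kappa=4(2^\ell+1),\qquad \tau=\frac1{\kappa t^3},\qquad \delta=\frac{\tau^2}{8t}.$$
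From a label cover instance we build a linked menu instance.

- **Clients.** For every $(u,a)\in U\times\Sigma$ there is a *bunch* of $t$ clients. The bunches of $u$ form one block.
- **Facilities.** The set $L$ consists of all clients and one *hub* for each bunch. We set $k=|C|-(t-1)|U|$.
- **Distances.** A hub is at distance $1$ from the clients of its bunch. Every other pair of distinct points is at distance $2$.
- **Menus.** The block of $u$ has an option $(u,a)$ for every $a\in\Sigma$. The bunch $(u,a)$ is one part of this option, and all other parts are singletons.
- **Links.** For all edges $e,e'$ with $w(e)=w(e')$ and all $b\in\Sigma$,
$$\sum_{a:\pi_e(a)=b}\lambda_{u(e),a}=\sum_{a:\pi_{e'}(a)=b}\lambda_{u(e'),a}.$$

Here $k$ grows with $|\Sigma|$. By Fact 1, a gap above $2^\ell$ cannot come from a parameterized reduction.

### C.2 Analysis

**Lemma 3.** If the value is $1$, there is an exact solution with $k$ centers and cost $t|U|$.

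*Proof.* Let $A$ satisfy every edge, and choose the options $(u,A(u))$. All links hold. Open the hubs of the chosen bunches and all clients outside these bunches. This opens $k$ facilities. Only the clients of the chosen bunches pay, and each pays $1$. ∎

The next lemma says that in an unsatisfiable instance, $\lambda$ cannot concentrate on short lists.

**Lemma 4.** Suppose the value is at most $\delta$, and $\lambda\ge0$ satisfies the equations up to $\eta\le\tau/2$. If $\sum_u|A_u|\le\kappa t|U|$, then
$$\sum_u\sum_{a\in A_u}\lambda_{u,a}\le\frac{5|U|}{t}.$$

*Proof.* Every block has total mass at most $1+\eta\le2$. Let $A'_u=\{a:\lambda_{u,a}\ge\tau\}$. For every $w$ fix an edge $e_w$ at $w$, and let
$$A'_w=\Big\{b:\sum_{a:\pi_{e_w}(a)=b}\lambda_{u(e_w),a}\ge\tau/2\Big\}.$$
These lists have sizes at most $2/\tau$ and $4/\tau$. If $a\in A'_{u(e)}$, the link between $e$ and $e_{w(e)}$ gives $\pi_e(a)\in A'_{w(e)}$. By Fact 3 and regularity, $A'_u$ is nonempty for at most an $8\delta/\tau^2=1/t$ fraction of $U$.

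Also, $|A_u|>\kappa t^2$ for at most a $1/t$ fraction of $U$. Vertices of these two kinds contribute at most $4|U|/t$ to the sum. Every other vertex contributes at most $\kappa t^2\tau=1/t$. ∎

**Lemma 5.** Suppose the value is at most $\delta$ and $\eta\le\tau/2$. Then every $\eta$-solution with at most $k$ centers costs at least $(2^\ell+1)(1-7/t)\,t|U|$.

*Proof.* Let $X$ be the set of clients at which no facility is open, let $X_u$ be its part in the block of $u$, and let $Y$ be the set of open hubs. The budget gives
$$|X|\ge(t-1)|U|+|Y|.$$
A client of $X$ pays at least $1$ under every option, so the cost is at least $(1-\eta)|X|\ge|X|/2$. We may assume that the cost is at most $(2^\ell+1)t|U|$. Then $|X|+|Y|\le2|X|\le\kappa t|U|$.

Let $A_u$ be the set of labels $a$ such that the bunch $(u,a)$ meets $X$ or has its hub in $Y$. Then $\sum_u|A_u|\le\kappa t|U|$.

Every option of $u$ costs at least $|X_u|$. Suppose that $a\notin A_u$. The bunch $(u,a)$ must then go to one facility other than its hub, which costs at least $2^\ell(t-1)$. The clients of $X_u$ lie outside this bunch, so
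$$\mathrm{cost}_F(u,a)\ge|X_u|+2^\ell(t-1).$$
By Lemma 4 and $\eta\le1/t$, the total cost is at least
$$(1-\eta)|X|+2^\ell(t-1)\Big(1-\eta-\frac5t\Big)|U|\ \ge\ (2^\ell+1)(t-1)\Big(1-\frac6t\Big)|U|.$$
The lemma follows from $(1-1/t)(1-6/t)\ge1-7/t$. ∎

## D Lower Bounds for Fair $k$-Service

Consider a linked menu instance of diameter at most $3$. Let $N$ be an upper bound on $|C|$, on $|L|$, and on the number of pairs $(o,P)$ with $P$ a part of the option $o$.

**Lemma 6.** Fix $\gamma>0$ and $\eta>0$ with $1/\eta$ an integer. In polynomial time one can build a fair instance with the following properties, after dividing all costs by a common factor.

1. An exact solution with $k$ centers and cost $T$ gives an integral fair clustering with $k+1$ centers and cost at most $T+\eta$.
2. An $n^{1-\gamma}$-relaxed solution with $k'+1$ centers and cost $T'\le3^\ell N$ gives an $\eta$-solution with $k'$ centers and cost at most $T'+\eta$.
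3. If $C\subseteq L$ in the given instance, then in the fair instance the facility locations are exactly the client locations.

We prove the lemma in two steps.

### D.1 From Linked Menus to Linear Inequalities

Put
$$\theta=\frac{\eta}{14\cdot3^\ell N^3},\qquad D=\frac{3^\ell N}{\theta},\qquad \omega=\frac{\eta}{2ND^\ell}.$$
Add to $L$ a new point $*$ at distance $D$ from all other points. Create the following weighted *items*:

- every client $j$, with weight $1$;
- an *anchor* $g$ at $*$, with weight $1$;
- a *marker* $\mu=(o,P)$ at $*$ for every part $P$ of every option $o$, with weight $\omega$;
- a *dummy* at every original facility location, with weight $\omega$.

The dummies only serve to ensure property 3. We write $\mu\ni j$ if $\mu=(o,P)$ and $j\in P$.

Introduce a variable $\lambda_\mu$ for each marker. Identify $\lambda_o$ with the variable of one fixed marker of $o$, and add the equation $\lambda_\mu=\lambda_o$ for each other marker of $o$. Every equation now has the form $\sum_\mu c_\mu\lambda_\mu=c_0$, with $c_\mu\in\{0,\pm1\}$ and $c_0\in\{0,1\}$.

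A cluster is described by a vector $x$, where $x(I)\in[0,1]$ is the fraction of the item $I$ that it contains. We impose on every cluster the inequalities
$$x(j)\le\sum_{\mu\ni j}x(\mu)\qquad\text{for every client }j,\tag{1}$$
$$\pm\Big(\sum_\mu c_\mu\big(x(g)-x(\mu)\big)-c_0\,x(g)\Big)\le N\sum_jx(j)\qquad\text{for every equation.}\tag{2}$$
They are homogeneous, with integer coefficients of absolute value at most $2N$.

**Claim 1.** An exact solution with $k$ centers and cost $T$ gives an integral clustering of the items that satisfies (1) and (2), has $k+1$ centers, and costs at most $T+\eta$.

*Proof.* Send each part of each chosen option, together with its marker, to its best center. Send the anchor and all other markers to $*$. Assign the dummies arbitrarily.

Inequality (1) holds in every cluster. At $*$ we have $x(g)-x(\mu)=\lambda_\mu$, so the left side of (2) is zero. At any other center, $x(g)=0$. The left side of (2) is then at most $N$, and it is zero unless the cluster contains a client. So (2) holds as well. The markers and dummies cost at most $2N\omega D^\ell=\eta$. ∎

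**Claim 2.** Consider a fractional clustering of the items with $k'+1$ centers and cost $T'\le3^\ell N$, in which every cluster violates each of (1) and (2) by at most $\theta$. Then there is an $\eta$-solution with $k'$ centers and cost at most $T'+\eta$.

*Proof.* Since $T'/D^\ell\le\theta$, the point $*$ is a center, and its cluster $x_*$ satisfies
$$x_*(g)\ge1-\theta,\qquad\sum_jx_*(j)\le\theta.$$
Let $F$ be the set of the other centers, and let $x_f$ be the cluster of $f\in F$. Put
$$\lambda_\mu=\sum_{f\in F}x_f(\mu)=1-x_*(\mu).$$
Apply (2) to $x_*$, and then replace $x_*(g)$ by $1$. This gives
$$\Big|\sum_\mu c_\mu\lambda_\mu-c_0\Big|\le N\theta+\theta+(N+1)\theta\le4N\theta.\tag{3}$$
As $4N\theta\le\eta$, the pair $(F,(\lambda_o))$ is an $\eta$-solution.

Next we show that (1) is almost tight. Let $s_f(j)=\sum_{\mu\ni j}x_f(\mu)-x_f(j)$, so that $s_f(j)\ge-\theta$. Each option of the block of $j$ has exactly one part that contains $j$. Hence (3) gives $\sum_{\mu\ni j}\lambda_\mu\le1+4N\theta+4N^2\theta$. Since $\sum_{f\in F}x_f(j)\ge1-\theta$, we obtain $\sum_fs_f(j)\le9N^2\theta$. With $|F|\le N$, this yields
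$$\sum_{f\in F}\max\{s_f(j),0\}\le10N^2\theta.$$
All original distances are at most $3$. Therefore
$$
\begin{aligned}
T'&\ge\sum_{f\in F}\sum_jx_f(j)\,d^\ell(j,f)\\
&\ge\sum_{f\in F}\ \sum_{\mu=(o,P)}x_f(\mu)\sum_{j\in P}d^\ell(j,f)-10\cdot3^\ell N^3\theta\\
&\ge\sum_{\mu=(o,P)}\lambda_\mu\min_{f\in F}\sum_{j\in P}d^\ell(j,f)-10\cdot3^\ell N^3\theta\\
&\ge\sum_o\lambda_o\,\mathrm{cost}_F(o)-14\cdot3^\ell N^3\theta .
\end{aligned}
$$
The last step uses $\lambda_\mu\ge\lambda_o-4N\theta$ for at most $N$ markers, each with a part of cost at most $3^\ell N$. The final error term equals $\eta$. ∎

### D.2 From Linear Inequalities to Colours

Split each item of weight $\omega'$ into $4N\omega'/\omega$ *atoms* at the same location. Let $M$ be the total number of atoms. Fix a vector $s\in\{\pm1\}^M$ that is $+1$ on exactly half of the atoms of every item. Replace each atom by $R$ clients with identical colours, so that $n=MR$.

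A vector $\sigma\in\{\pm1\}^M$ defines a colour, carried by the atoms on which $\sigma=+1$. Let $\xi\in[0,1]^M$ list the fractions of the atoms that lie in a cluster. The cluster violates the constraint of the colour $\sigma$ by at most $V$ exactly when
$$\langle\sigma,\xi\rangle\le\nu:=2V/R.$$

Call $a\in\{0,\pm1\}^M$ *admissible* if each nonzero entry of $a$ has the sign opposite to that of $s$. Then $s+2a\in\{\pm1\}^M$. We create three kinds of colours.

1. The colours $s$ and $-s$.
2. The colours $\pm(s+2a)$ with $a=e_\alpha-e_{\alpha'}$, for all atoms $\alpha,\alpha'$ of a common item with $s_\alpha=-1$ and $s_{\alpha'}=1$. Here $e_\alpha$ is a unit vector.
3. One colour $s+2a$ for each inequality $\sum_Ib_I\,x(I)\le0$ among (1) and (2). Here $a$ is admissible, has $|b_I|$ entries equal to $\mathrm{sign}(b_I)$ within each item $I$, and is zero elsewhere. Such a vector exists because each item has at least $2N$ atoms of each sign.

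*Proof of Lemma 6.* For a cluster $\xi$, let $x(I)$ be the average of $\xi$ over the atoms of $I$. The number of clients in an item is proportional to its weight, so costs in the two instances differ by a common factor.

Suppose a cluster consists of whole items and satisfies (1) and (2). Then $\langle s,\xi\rangle=0$. Moreover, $\langle a,\xi\rangle=0$ for the colours of the second kind, and $\langle a,\xi\rangle=\sum_Ib_Ix(I)\le0$ for those of the third kind. So the cluster is fair, and Claim 1 gives property 1.

Now take a cluster of a $V$-relaxed solution. The first kind of colour gives $|\langle s,\xi\rangle|\le\nu$. The second kind then gives $|\xi_\alpha-\xi_{\alpha'}|\le\nu$ for atoms of opposite sign in one item. So every atom of $I$ is within $2\nu$ of $x(I)$. The third kind gives $\langle a,\xi\rangle\le\nu$, and hence
$$\sum_Ib_I\,x(I)\le\nu+2\nu M\le\frac{6MV}{R}.$$
For $V=(MR)^{1-\gamma}$, the right side is at most $6M^2/R^\gamma$. This is at most $\theta$ once $R\ge(6M^2/\theta)^{1/\gamma}$, which is polynomial in the size of the given instance. Claim 2 now gives property 2.

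Property 3 holds because every point of $L\cup\{*\}$ carries an item. ∎

*Proof of Theorem 1 for the fair problem.* Regard the instance of Section B as a linked menu instance without links, and take $t\ge2c$. Lemma 1 gives an exact solution of cost $|C|$ when the value is $1$. When the value is at most $\delta$, Lemma 2 shows that every $\eta$-solution with at most $tk$ centers costs at least $(1-\eta)(1-4/t)\rho^\ell|C|$.

Apply Lemma 6. The fair instance has budget $k+1$, and $c(k+1)\le tk$. Its optimum is at most $|C|+\eta$ in the first case. In the second case, every relaxed solution with at most $c(k+1)$ centers costs at least $(1-\eta)(1-4/t)\rho^\ell|C|-\eta$; a solution of cost above $3^\ell N$ exceeds this bound anyway. The ratio of the two bounds tends to $\rho^\ell$ as $t\to\infty$ and $\eta\to0$. ∎

*Proof of Theorem 2.* Apply Lemma 6 to the instance of Section C, with $\eta\le\tau/2$. By Lemma 3, the optimum is at most $t|U|+\eta$ when the value is $1$. By Lemma 5, every relaxed solution with at most $k+1$ centers costs at least $(2^\ell+1)(1-7/t)\,t|U|-\eta$ when the value is at most $\delta$. This bound is again below $3^\ell N$. The ratio tends to $2^\ell+1$ as $t\to\infty$. ∎

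## E Algorithm for Matroid-Cluster $k$-Median

We assume that the instance is feasible and that the distances are integers. For $S\subseteq L$, let $\Phi(S)$ be the least cost of assigning the clients to $S$ so that every facility receives an independent set. The function $\Phi$ is non-increasing, and it is finite whenever $|S|\ge k$.

### E.1 Algorithm Description

> **Matroid-$k$-median**$(C,L,k,d,t)$
>
> (1) If $|L|\le2k$, set $Y\gets L$ and go to (5).
>
> (2) Let $Y$ be any set of $2k$ facilities, and let $\Phi_0\gets\Phi(Y)$.
>
> (3) Repeat $\lceil k\ln(\Phi_0+1)\rceil$ times:
>
> (4) &emsp; Add to $Y$ the facility that minimises $\Phi$, then delete the one that minimises $\Phi$.
>
> (5) While $|Y|>k+t$, delete the facility that minimises $\Phi$.
>
> (6) Return $Y$ with its optimal assignment.

### E.2 Analysis

The first lemma is a form of bidder submodularity for substitutes [AM02]. We include the short proof.

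**Lemma 7.** If $|S\cap T|\ge k$, then $\Phi(S\cap T)+\Phi(S\cup T)\ge\Phi(S)+\Phi(T)$.

*Proof.* For $z\in\mathbb R^C$, the maximum weight of an independent set is
$$r(z)=\int_0^\infty\mathrm{rank}\{j:z_j>y\}\,dy.$$
So $r$ is monotone, and $r(z\vee z')+r(z\wedge z')\le r(z)+r(z')$, where $\vee$ and $\wedge$ act coordinatewise. Integrality of matroid intersection and LP duality give
$$\Phi(S)=\max_{\alpha\in\mathbb R^C}\Big\{\sum_j\alpha_j-\sum_{f\in S}r\big(\alpha-d(\cdot,f)\big)\Big\}.$$
Let $\alpha$ and $\alpha'$ be optimal for $S$ and $T$. Use $\alpha\vee\alpha'$ for $S\cap T$ and $\alpha\wedge\alpha'$ for $S\cup T$. The linear terms add up exactly. The terms with $f\in S\cap T$ are handled by the inequality for $r$, and the other terms by monotonicity. ∎

The next lemma extends the nesting property of minimum-cost matchings, familiar from online matching [KP93], to arbitrary matroids.

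**Lemma 8 (Projection).** Every $Y\subseteq L$ with $|Y|\ge k$ has a subset $Y'$ of size $k$ with $\Phi(Y')\le\Phi(Y)+2\,OPT$.

*Proof.* Let $F^*$ be the optimal centers, and let $O_v$ be the optimal cluster of $v\in F^*$. Move every client of $O_v$ to $v$. This changes the cost of any assignment by at most $OPT$. It therefore suffices to find a set $Y'$ that is at least as good as $Y$ for the moved clients.

Let $\phi:F^*\to Y$ be an injection that minimises $\sum_vd(v,\phi(v))$, and let $Y'=\phi(F^*)$. By matching duality there are prices $p\ge0$ on $Y$, equal to zero outside $Y'$, such that
$$d(v,\phi(v))-d(v,f)\le p(f)-p(\phi(v))\qquad\text{for all }v\in F^*,\ f\in Y.\tag{4}$$
Call $\phi(v)$ the *home* of the clients of $O_v$.

Start from an optimal assignment to $Y$. While some client $j\in O_v$ is assigned outside $Y'$, send it home. If the set at $\phi(v)$ becomes dependent, it contains a unique circuit. Since $O_v$ is independent, this circuit contains a client outside $O_v$. Remove that client, which restores independence, and send it to its own home. Continue in the same way.

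A client at its home is never removed, so every such chain ends, and so does the whole process. By (4), the change in cost along a chain telescopes to at most $p(\text{first facility})-p(\text{last facility})$. This is at most $0$, because the first facility lies outside $Y'$. At the end, all clients are feasibly assigned to $Y'$. ∎

*Proof of Theorem 3.* Let $|Y|=k+q$ with $q\ge1$, and take $Y'$ from Lemma 8. By Lemma 7,
$$\sum_{f\in Y\setminus Y'}\big(\Phi(Y-f)-\Phi(Y)\big)\le\Phi(Y')-\Phi(Y)\le2\,OPT.$$
So the best deletion costs at most $2\,OPT/q$. Lemma 7 also gives
$$\sum_{f\in F^*}\big(\Phi(Y)-\Phi(Y+f)\big)\ge\Phi(Y)-\Phi(Y\cup F^*)\ge\Phi(Y)-OPT.$$
So the best addition gains at least $(\Phi(Y)-OPT)/k$.

Put $a=(1+\frac{2k}{k+1})OPT\le3\,OPT$. By the two bounds, one execution of line (4) replaces $\Phi(Y)-a$ by at most $(1-1/k)(\Phi(Y)-a)$. After the loop, $\Phi(Y)<3\,OPT+1$, and hence $\Phi(Y)\le3\,OPT$ by integrality. If line (1) applies, then $\Phi(Y)\le OPT$. Line (5) adds at most $2\,OPT\sum_{q=t+1}^k1/q$. The algorithm evaluates $\Phi$ polynomially many times. ∎

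The bounds in the abstract follow from $H_k\le1+\ln k$ and $H_k-H_t\le\ln(k/t)$.

## F Partition Algorithms

**Menu $k$-service.** Given $F$, choose in each block an option that minimises $\mathrm{cost}_F$, and send each of its parts to its best center. The blocks do not interact, so this clustering is optimal. The algorithm runs in polynomial time on every metric.

**Fair $k$-service.** Given $F$, a cheapest $0$-relaxed solution is the optimum of a linear program. Let $\Delta$ be the largest number of colours of a client. Bera et al. [BCFN19] round any such solution, in polynomial time and without increasing the cost, to an integral clustering with additive violation at most $4\Delta+3$. In Section D.2, $\Delta$ does not depend on $R$. We may therefore choose $R$ so that $4\Delta+3\le n^{1-\gamma}$, and the upper and lower bounds of Table 2 then concern the same problem.

**Matroid-cluster $k$-service.** A feasible assignment to $S$ is a common independent set of size $n$ of two matroids on $S\times C$. The first is the direct sum of $|S|$ copies of the given matroid. The second allows each client to be used once. Weighted matroid intersection computes $\Phi(S)$ and an optimal assignment in polynomial time.
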